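\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\av}{\mathrm{Av}}
\newcommand{\wave}{\mathcal{W}}
\newcommand{\recur}{\mathcal{R}}
\newcommand{\past}{\mathrm{past}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Ut}{\mathrm{Ut}}
\newcommand{\Es}{\mathrm{Es}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Sharp toppling exponents for the last $k$ waves\\ of a planar avalanche}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Add a grain at the origin of the stationary Abelian sandpile on $\Z^2$. Bhupatiraju, Hanson and J\'arai showed, using the last wave, that a vertex $z$ topples with probability at least $|z|^{-3/4+o(1)}$. We prove the matching upper bound for toppling in any of the last $k$ waves, where $k$ may grow almost as fast as $(\log|z|)^2$. More precisely, for every $\alpha<3/4$, the radius of the last $k$ waves has $\alpha$-th moment at most $\exp(C\sqrt{k\log(k+1)})$. We also show that for every fixed $k$, the $k$-th last wave has toppling and radius exponent exactly $3/4$, and size exponent exactly $3/8$. The exponent of the full avalanche remains open.
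\end{abstract}

\section{Introduction}

A \textbf{sandpile} on $\Z^2$ assigns a number of grains to each vertex. A vertex holding at least four grains may \textbf{topple}, passing one grain to each neighbour. Let $\nu_L$ be the stationary distribution of the sandpile Markov chain on $V(L)=[-L,L]^2\cap\Z^2$, and let $\nu$ be its weak limit \cite{AJ}. We add a grain at the origin $o$ to a sample from $\nu$, and write $\av$ for the set of vertices that topple. Bou-Rabee \cite{BR} recently proved that the number of topplings is $\nu$-a.s.\ finite.

The topplings can be grouped into \textbf{waves} $\wave_1,\dots,\wave_N$, one for each toppling of $o$ \cite{IKP}. We count them from the end. Put $\wave^{(k)}=\wave_{N-k+1}$ if $N\ge k$, and $\wave^{(k)}=\varnothing$ otherwise. Let
\[
 \av_k=\wave^{(1)}\cup\dots\cup\wave^{(k)},\qquad R^{(k)}=\rad(\av_k),
\]
where $\rad(A)=\max_{x\in A}\|x\|$, $\rad(\varnothing)=0$, and $\|\cdot\|$ is the $\ell^\infty$ norm. Note that $\av_k=\av$ when $N\le k$.

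Bhupatiraju, Hanson and J\'arai \cite[Theorem 1.1(i)]{BHJ} proved that $\nu(z\in\av)\ge|z|^{-3/4+o(1)}$, by bounding the contribution of $\av_1$. In the opposite direction, they showed that $\nu(R^{(k)}\ge r)\le C_kr^{-\alpha_k}$ for some exponents $\alpha_1>\alpha_2>\dots>0$ \cite[Theorem 1.8]{BHJ}. Their induction loses at least a constant factor in the exponent with each wave. Our main result shows that no loss in the exponent is needed, and that the constant grows subexponentially in $k$.

\begin{thm}\label{thm:main}
For every $0<\alpha<3/4$ there is $C=C(\alpha)$ such that
\begin{equation}\label{e:moment}
 \E_\nu\big[(R^{(k)})^\alpha\big]\le e^{C\sqrt{k\log(k+1)}},\qquad k\ge1 .
\end{equation}
Moreover, for all $k\ge1$ and $\|z\|\ge3$,
\begin{equation}\label{e:topple}
 c\,\|z\|^{-3/4}\le\nu(z\in\av_k)\le e^{C\sqrt{k\log(k+1)}}\,\|z\|^{-\alpha}.
\end{equation}
\end{thm}

The upper bound also applies to $\nu(z\in\av,\ N\le k)$. Our second theorem identifies the critical exponents.

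\begin{thm}\label{thm:exp}\ \\
(i) Let $k=k(r)\ge1$ satisfy $k=o\big((\log r)^2/\log\log r\big)$. Then, as $r\to\infty$, uniformly in $\|z\|=r$,
\begin{gather*}
 \nu(z\in\av_k)=r^{-3/4+o(1)},\qquad \nu(\rad(\av_k)\ge r)=r^{-3/4+o(1)},\\
 \nu(|\av_k|\ge r)=r^{-3/8+o(1)}.
\end{gather*}
(ii) For each fixed $k\ge1$, the same three statements hold with the single wave $\wave^{(k)}$ in place of $\av_k$.
\end{thm}

In particular, the supremum of the admissible values of $\alpha_k$ in \cite[Theorem 1.8(i)]{BHJ} is $3/4$ for every $k$. For $k=1$ these exponents go back to Dhar and Manna \cite{DM} and to \cite{IKP}. That case concerns the past of a vertex in the uniform spanning tree, whose planar exponents are also recorded by Li, Liu and Shiraishi \cite{LLS}. What is new here is the case $k\ge2$ and the uniformity in $k$.

We do not determine the exponent of $\nu(z\in\av)$, nor do we prove a power law upper bound for it. The upper bound in \cite{BR} is a negative power of $\log|z|$. Theorem \ref{thm:main} locates the remaining difficulty: if the exponent is smaller than $3/4$, this must be due to avalanches with at least $c(\log|z|)^2/\log\log|z|$ waves.

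The joint law of several waves has no known useful description. We get around this by bounding all of them in terms of one spanning tree: $\av_k$ is dominated by the set obtained from the past of $o$ by repeating, $k-1$ times, the operation ``add all neighbours, then take the past''. This set can grow in two ways. It can jump along a long branch of the tree, and a jump by a factor $\Lambda$ costs about $\Lambda^{-3/4}$. It can also advance in many small steps. We show that, whatever its shape, a set of radius $\rho$ typically needs at least $c\log\rho/\log\log\rho$ steps to quadruple its radius. Summing over scales gives the threshold in Theorem \ref{thm:exp}(i).

The burning procedure we use is due to J\'arai and Werning \cite{JW} and Gamlin and J\'arai \cite{GJ}. Our growth estimate builds on an idea of Bou-Rabee \cite{BR}: two large connected planar sets that touch have logarithmically large effective conductance between them, and this can be paired with a second moment bound for the number of contacts in a spanning forest. Here we use such bounds to derive a differential inequality for Wilson's algorithm.

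\medbreak
\textbf{Organization of the paper.} Section \ref{sec:def} lists the known results we need. Section \ref{sec:waves} compares the last $k$ waves with the spanning tree. Sections \ref{sec:jump} and \ref{sec:slow} treat the two ways of growing. Both theorems are proved in Section \ref{sec:proofs}.

\medbreak
\textbf{A note on constants.} The letters $c$ and $C$ stand for positive finite constants whose values can vary between occurrences. They may depend on exponents such as $\alpha$ and $\eps$. Dependence on $k$ is shown by a subscript.

\section{Definitions and background}\label{sec:def}

Distances and diameters are taken in $\|\cdot\|$. For a vertex set $A$, let $\partial A$ be the set of vertices outside $A$ with a neighbour in $A$, and let $\overline A=A\cup\partial A$. The sink is never included in $\partial A$. We write $\deg_A(x)$ for the number of edges from $x$ to $A$.

\subsection{Sandpiles and waves}\label{ssec:sand}

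On a finite graph with a sink $s$, a stable sandpile $\eta$ is \textbf{recurrent} if and only if it has no \textbf{forbidden set}, that is, no non-empty set $F$ of non-sink vertices with $\eta(x)<\deg_F(x)$ for all $x\in F$. Recurrent sandpiles and spanning trees are equal in number \cite{D90,MD}.

Let $G_L$ be the graph obtained by identifying $\Z^2\setminus V(L)$ to a sink, and let $\recur_L$ be its set of recurrent sandpiles. The measure $\nu_L$ is uniform on $\recur_L$, and adding a grain at $o$ and stabilizing permutes $\recur_L$. A wave consists of toppling $o$ once and then stabilizing all other vertices. No vertex topples twice in a wave.

Let $\recur'_L$ be the set of recurrent sandpiles of $G_L$ with an extra edge from $o$ to $s$. The elements of $\recur_L'\setminus\recur_L$ are those with four grains at $o$; they are called \textbf{intermediate configurations}. We use two facts from \cite[Sections 2.4--2.5]{BHJ}. Each intermediate configuration is seen immediately before exactly one wave of exactly one avalanche. Also, intermediate configurations are in bijection with spanning forests of $G_L$ rooted at $\{o,s\}$, in such a way that the wave is the component of $o$.

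Any specified finite sequence of finite waves is a cylinder event. By \cite[Theorem 1.1]{BR}, these events have total $\nu$-measure one. Hence the law of the whole sequence of waves under $\nu_L$ converges in total variation to its law under $\nu$.

\subsection{Spanning trees}

Let $\mu_L$ be the law of the uniform spanning tree of $G_L$, oriented towards $s$. The outgoing edge of a vertex is called its \textbf{arrow}. The arrows converge in law to those of the uniform spanning tree of $\Z^2$, oriented towards its unique end; we denote this law by $\prob$. All these trees can be generated by Wilson's algorithm, and the starting points may be chosen adaptively. See \cite{LP} for these facts.

Let $\gamma_x$ be the oriented path from $x$, and put
\[
 \past(A)=\{x:\gamma_x\cap A\ne\varnothing\},\qquad \Phi(A)=\past(\overline A).
\]
Both maps are increasing, and a.s.\ take finite connected sets to finite connected sets.

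Let $\Es(n)$ be the probability that an independent simple random walk from $o$ avoids $\gamma_o$ at all positive times, when both paths are stopped on leaving the Euclidean ball of radius $n$. We use three estimates.
\begin{itemize}
\item[(E1)] $cn^{-3/4}\le\Es(n)\le Cn^{-3/4}$. This follows from Lawler's estimate \cite{Law} together with \cite{BM}.
\item[(E2)] For $a\ge1$ and $\lambda\ge1$, with probability at least $1-Ce^{-c\lambda^{c}}$, every path of the tree inside $V(2a)$ with diameter at least $a$ has at least $\lambda^{-1}a^{5/4}$ vertices. This is contained in \cite[Proposition 2.8]{BCK}.
\item[(E3)] $\mu_L(z\in\past(o))\ge c\|z\|^{-3/4}$ for $z\ne o$ and all large $L$. This is \cite[Corollary 3.12]{BHJ} combined with (E1). Indeed, for $e\sim o$, forests rooted at $\{o,s\}$ in which $e$ is joined to $s$ correspond to trees in which the arrow of $o$ points to $e$.
\end{itemize}

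Let $W\ni o$ be finite and connected. An \textbf{atom on $W$} is an event $\cA$ of positive probability of the following form: the arrows of the vertices of $W$ take prescribed values, and no arrow from outside $W$ points into $W$. On $\cA$, the prescribed arrows determine $\past(A)$ for every $A\subset W$. Under $\mu_L(\,\cdot\mid\cA)$, the remaining arrows form a uniform spanning tree of $G_L\setminus W$.

\subsection{Random walk notation and basic facts}

We write $S$ for simple random walk, $\prob_y$ for its law from $y$, and $\xi_A=\inf\{n\ge0:S(n)\in A\}$. The effective conductance between disjoint sets $K$ and $B$ is
\begin{equation}\label{e:cond}
 \cC(K,B)=\sum_{x\in K}\sum_{y\sim x}\prob_y(\xi_B<\xi_K).
\end{equation}
It is symmetric, increasing in both sets, and subadditive in $B$. The conductance across a square annulus whose radii have a fixed ratio is bounded.

We often use the fact that a walk closes a circuit in an annulus at its own scale with probability bounded below. Thus, if a connected set has diameter at least $cn$ and lies within distance $Cn$ of $y$, the walk from $y$ has probability bounded below of hitting it before travelling distance $C'n$. See \cite{LL} for this and for the standard Green function estimates used below.

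\section{The last $k$ waves and the spanning tree}\label{sec:waves}

Define $U_1=\past(o)$ and $U_{j+1}=\Phi(U_j)$.

\begin{prop}\label{prop:dom}
For all $k\ge1$ and $r\ge0$, we have $\nu(R^{(k)}>r)\le\prob(\rad(U_k)>r)$.
\end{prop}

Let $\eta$ be a recurrent sandpile on a finite connected graph $H$, and let $A$ be a set of non-sink vertices. Define $\Ut(A)$ as the largest set $W\supset A$ of non-sink vertices such that
\begin{equation}\label{e:held}
 \eta(x)<\deg_W(x)\qquad\text{for all }x\in W\setminus A .
\end{equation}
It exists because such sets are closed under unions. It is the set left unburnt when the burning algorithm is not allowed to burn $A$. The next lemma is essentially contained in \cite{JW,GJ}; we give the short proof.

\begin{lem}\label{lem:held}
Let $\eta$ be uniform. Then $\Ut(A)$ has the law of $\past(A)$ in the uniform spanning tree of $H$. Given $\Ut(A)=W$ and $\eta|_W$, the sandpile $\eta-\deg_W$ is a uniform recurrent sandpile on $H\setminus W$.
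\end{lem}

\begin{proof}
Let $H_{W,A}$ be the graph on $W\cup\{s\}$ consisting of the edges inside $W$, and the edges from $A$ to $W^c$ redirected to $s$. A stable $\eta$ is recurrent with $\Ut(A)=W$ if and only if
\begin{itemize}
\item[(a)] $\eta|_W$ is recurrent on $H_{W,A}$, and
\item[(b)] $\eta-\deg_W$ is recurrent on $H\setminus W$.
\end{itemize}
Indeed, (a) says that \eqref{e:held} holds and that $W$ contains no forbidden set. Condition (b) says that $W$ is maximal, and it forces any forbidden set of $\eta$ to lie in $W$.

Spanning trees of $H$ with $\past(A)=W$ correspond to pairs of spanning trees of the same two graphs. Both claims follow by counting.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dom}]
Work in $G_L$, and let $\eta$ be the sandpile at the \emph{end} of the avalanche. It has law $\nu_L$. Using $\eta$, define $\widetilde U_1=\Ut(\{o\})$ and $\widetilde U_{j+1}=\Ut(\widetilde U_j\cup\partial\widetilde U_j)$. We claim that
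\begin{equation}\label{e:incl}
 \av_j\subset\widetilde U_j,\qquad j\ge1.
\end{equation}
Let $\zeta$ be the sandpile just after a wave $\wave$. Each $x\in\wave\setminus\{o\}$ started the wave with at most three grains, lost four, and received $\deg_\wave(x)$. Hence $\zeta(x)<\deg_\wave(x)$. For the last wave $\zeta=\eta$, which gives the case $j=1$.

Assume \eqref{e:incl} for $j$, and let $\wave=\wave^{(j+1)}$. The later waves are contained in $\widetilde U_j$, so $\zeta=\eta$ outside $A=\widetilde U_j\cup\partial\widetilde U_j$. Therefore $\wave\cup A$ satisfies \eqref{e:held}, and $\wave\subset\widetilde U_{j+1}$. This proves \eqref{e:incl}.

The set $W=\widetilde U_j$ and the heights $\eta|_W$ determine $\widetilde U_1,\dots,\widetilde U_{j-1}$. Also, $\widetilde U_{j+1}\setminus W$ is the set $\Ut(\partial W)$ for the sandpile $\eta-\deg_W$ on $G_L\setminus W$. By Lemma \ref{lem:held}, its conditional law is that of $\past(\partial W)$ in the uniform spanning tree of $G_L\setminus W$. This is also the law of $U_{j+1}\setminus W$ under $\mu_L$, given $U_1,\dots,U_j$ with $U_j=W$. Hence $(\widetilde U_j)$ and $(U_j)$ have the same law.

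Finally, let $L\to\infty$. The event $\{U_k\subset V(r)\}$ depends only on the arrows in $V(r+1)$, so the proposition follows.
\end{proof}

\section{The past of a box}\label{sec:jump}

\begin{prop}\label{prop:jump}
Let $\beta<3/4$. For all integers $b\ge a\ge1$,
\[
 \prob\big(\past(V(a))\not\subset V(b)\big)\le C(a/b)^{\beta}.
\]
The same bound holds conditionally on any atom on a set $W\subset V(a)$.
\end{prop}

We start with a standard one-point bound.

\begin{lem}\label{lem:point}
For $x\ne y$, we have $\prob(y\in\gamma_x)\le C\|x-y\|^{-3/4}$.
\end{lem}

\begin{proof}
Take $y=o$, and assume that $|x|$ is large. Given $\gamma_o$, the event has the probability that a walk from $x$ first hits $\gamma_o$ at $o$. By reversal, this is the expected number of visits to $x$ by a walk from $o$ before it returns to $\gamma_o$.

That walk must first leave the Euclidean ball of radius $|x|/2$. From its exit point, the expected number of visits to $x$ before hitting $\gamma_o$ is at most $C$. To see this, note that each entrance into the ball of radius $|x|/4$ about $x$ yields $O(1)$ expected visits before the walk leaves the concentric ball of radius $|x|/3$. After that, it has probability at least $c$ of hitting $\gamma_o$ before the next entrance. Now apply (E1).
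\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jump}]
Let $\lambda=(b/a)^\eps$, where $0<\eps<1$ and $3\eps<3/4-\beta$. We may assume that $b/a$ is large. We first reduce to $O(\lambda^2)$ starting points, by the net argument of Schramm \cite{Sch}.

Let $d_0$ be the power of two in $(b/(2\lambda),b/\lambda]$. For $0\le i\le\log_2d_0$, put $d_i=2^{-i}d_0$, $t_i=(3/4)^ib/2$, and
\[
 \cN_i=\{x\in d_i\Z^2:\ \big|\|x\|-b\big|\le t_i\},\qquad \cT_i=\bigcup_{x\in\cN_0\cup\dots\cup\cN_i}\gamma_x .
\]
For $i\ge1$, let $\delta_i=(t_{i-1}-t_i)/2$. If $x\in\cN_i$, then every vertex within distance $\delta_i$ of $x$ is within distance $d_{i-1}$ of $\cN_{i-1}$, and so of an infinite path in $\cT_{i-1}$. By Wilson's algorithm, the probability that $\gamma_x$ travels further than $\delta_i$ before meeting $\cT_{i-1}$ is at most
\[
 Ce^{-c\delta_i/d_{i-1}}\le Ce^{-c\lambda(3/2)^i}.
\]
Since $|\cN_i|\le C\lambda^24^i$, this happens for no $i$ and $x$, except on an event of probability at most $C\lambda^2e^{-c\lambda}$.

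Outside that event, the path from any vertex $v$ with $\|v\|=b$ joins $\cT_0$ within distance $\sum_i2\delta_i<b/2$ of $v$. If in addition $\past(V(a))\not\subset V(b)$, then $\gamma_x$ enters $V(a)$ for some $x\in\cN_0$. Outside the exceptional event of (E2), this path has at least $\lambda^{-1}a^{5/4}$ vertices in $V(2a)$. By Markov's inequality and Lemma \ref{lem:point}, the probability of this is at most
\[
 \lambda a^{-5/4}\sum_{x\in\cN_0}\sum_{y\in V(2a)}\prob(y\in\gamma_x)\le C\lambda^3(a/b)^{3/4}.
\]
This proves the unconditional bound.

In $G_L$, the event $\{\past(V(a))\subset V(b)\}$ says that every vertex outside $V(b)$ is joined to $s$ by tree edges avoiding $V(a)$. It is increasing in the edges of $G_L\setminus W$. The uniform spanning tree of a connected subgraph stochastically dominates the restriction of the uniform spanning tree of the whole graph \cite[Lemma 10.3]{LP}. Hence conditioning on an atom can only increase the probability of this event. Let $L\to\infty$.
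\end{proof}

\section{A bound on the speed of growth}\label{sec:slow}

In this section we prove the following estimate. Its uniformity in the shape of $W$ is essential.

\begin{prop}\label{prop:slow}
Let $\cA$ be an atom on $W$, and suppose that $\rho=\rad(W)\ge16$. For all $m\ge1$,
\[
 \prob\big(\Phi^m(W)\not\subset V(4\rho)\,\big|\,\cA\big)\le Cm\,\frac{\log\log\rho}{\log\rho}.
\]
\end{prop}

In the dual tree, one application of $\Phi$ is controlled by running Wilson's algorithm from every neighbour of a wired set. We study this process in Sections \ref{ssec:second} and \ref{ssec:layers}, and return to $\Phi$ in Section \ref{ssec:dual}.

\subsection{A second moment estimate}\label{ssec:second}

Put $\Gamma=\Z^2\setminus V(8\rho)$. Call a set $K\subset V(4\rho)$ \textbf{admissible} if it is connected and has diameter at least $\rho$. For such $K$, let $h_K(y)=\prob_y(\xi_\Gamma<\xi_K)$, and let $\E_K$ denote expectation for the uniform spanning forest rooted at $K\cup\Gamma$. For $Y\subset\partial K$, let $\cL_Y$ be the number of vertices of $Y$ that are joined to $\Gamma$. By Wilson's algorithm,
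\begin{equation}\label{e:M}
 M(K,Y):=\E_K\cL_Y=\sum_{y\in Y}h_K(y)\le\cC(V(4\rho),\Gamma)\le C .
\end{equation}

\begin{lem}\label{lem:second}
If $K$ is admissible and $Y\subset\partial K$, then $\E_K\cL_Y^2\ge c\,M(K,Y)^2\log\rho$.
\end{lem}

\begin{proof}
Let $\cL$ be the number of lattice edges from $K$ to vertices joined to $\Gamma$. Suppose that the branch $\gamma$ from $y\in\partial K$ ends in $\Gamma$. Wilson's algorithm and \eqref{e:cond} give
\begin{equation}\label{e:palm}
 \E_K[\cL\mid\gamma]=\cC(K,\Gamma\cup\gamma).
\end{equation}
For $1\le j\le\rho/2$, the cycle $\{v:\|v-y\|=j\}$ has $8j$ edges and meets both $K$ and $\gamma$. These cycles are disjoint, so the conductance in \eqref{e:palm} is at least $\sum_{j\le\rho/2}(8j)^{-1}$. Summing over $y\in Y$, we get
\begin{equation}\label{e:mixed}
 \E_K[\cL_Y\cL]\ge c\,M(K,Y)\log\rho .
\end{equation}
By the Cauchy--Schwarz inequality, it remains to prove that
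\begin{equation}\label{e:upper}
 \E_K\cL^2\le C\log\rho .
\end{equation}

Call a dyadic square $Q$ of $2^j\times2^j$ vertices, $j\ge0$, a \textbf{Whitney square} if $2^j\le10\rho$ and $2^j\le\mathrm{dist}(Q,K)<2^{j+2}$. These squares cover $V(6\rho)\setminus K$, and each satisfies $\cC(K,Q)\le C$. From any vertex of a Whitney square of side $2^j$, the walk has probability at least $c$ of hitting $K$ before it travels distance $C2^j$. In doing so it meets only boundedly many squares of that size. Hence, from any starting point, the expected number of Whitney squares of a given size visited before time $\xi_K$ is at most $C$. The expected total number is at most $C\log\rho$.

By \eqref{e:palm}, replacing the branch by the walk that generates it,
\[
 \E_K\cL^2\le\sum_{x\in K}\sum_{y\sim x}\E_y\big[\cC(K,\Gamma\cup S[0,\xi_\Gamma));\ \xi_\Gamma<\xi_K\big].
\]
Reversing the paths, the right-hand side equals
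\[
 \sum_{x\in\Gamma}\sum_{y\sim x}\E_y\big[\cC(K,\Gamma\cup S[0,\xi_K));\ \xi_K<\xi_\Gamma\big].
\]
Each reversed path enters $V(6\rho)$ before returning to $\Gamma$. The total weight of doing so is $\cC(\Gamma,V(6\rho))\le C$. By subadditivity, the conductance inside the expectation is at most $\cC(K,V(6\rho)^c)\le C$, plus $C$ times the number of Whitney squares visited from this entrance until time $\xi_K$. The strong Markov property now gives \eqref{e:upper}.
\end{proof}

\subsection{Wilson's algorithm in layers}\label{ssec:layers}

Let $K_0\subset V(2\rho)$ be admissible. Consider the uniform spanning forest rooted at $K_0$, in any finite connected graph that agrees with $\Z^2$ on $V(8\rho+1)$. Let $K_{j+1}$ be the union of $K_j$ and the branches from all vertices of $\partial K_j$.

\begin{lem}\label{lem:layers}
The probability that $K_m\not\subset V(4\rho)$ is at most $Cm\log\log\rho/\log\rho$.
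\end{lem}

\begin{proof}
We generate the $m$ layers by Wilson's algorithm, and write $K$ for the set built so far. In one \textbf{step}, we run a walk from a vertex $y\in\partial K$ until it hits $K\cup\Gamma$, and add its loop-erasure to $K$. We stop and declare \textbf{failure} as soon as $K\not\subset V(4\rho)$. In particular, we fail if a walk hits $\Gamma$. If we never fail, then we have generated $K_m$, and it lies in $V(4\rho)$. So it is enough to bound the probability of failure. Note that $K$ is admissible before every step.

\medbreak
\emph{Step 1: the cost of one layer.} Define the cost of a step to be $h_K(y)$. At the start of a layer, give the vertices of $\partial K_j$ independent exponential clocks of rate one. When a clock rings at a vertex not yet in $K$, perform a step from that vertex.

Let $K(t)$ be the current set at time $t$, and let $Y(t)=\partial K_j\setminus K(t)\subset\partial K(t)$. Put $M_t=M(K(t),Y(t))$ before failure, and $M_t=0$ afterwards. With $f(t)=\E M_t$, the expected total cost of the layer is $\int_0^\infty f(t)\,dt$.

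Suppose that the current state is $(K,Y)$, and that a step from $y$ adds the branch $\gamma$. If we do not fail, then $\gamma$ ends in $K$, and the new value of $M_t$ is $\E_K[\cL_Y\mid\gamma]$. So the step decreases $M_t$ in expectation by at least $\E_K[\cL_Y;\ y\text{ is joined to }\Gamma]$. Summing over $y\in Y$, the drift of $M_t$ is at most $-\E_K\cL_Y^2$. Lemma \ref{lem:second} with Jensen's inequality, and the bound $\cL_Y^2\ge\cL_Y$, give
\[
 f'\le-c(\log\rho)f^2\qquad\text{and}\qquad f'\le-f .
\]
Together with \eqref{e:M}, the first inequality yields $f(t)\le C/(1+t\log\rho)$. The second yields $f(t)\le f(1)e^{1-t}$ for $t\ge1$. Thus $\int_0^\infty f\le C\log\log\rho/\log\rho$. Adding up the $m$ layers,
\begin{equation}\label{e:cost}
 \E\sum_{\text{steps}}h_K(y)\le Cm\,\frac{\log\log\rho}{\log\rho}.
\end{equation}

\medbreak
\emph{Step 2: from cost to failure.} Let $w=(6\rho,0)$, and let $g_K$ be the Green function of the walk killed on $K\cup\Gamma$. We follow the decreasing quantity $g_K(w,w)$. A step that adds $\gamma$ decreases it by
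\[
 \E_w\big[g_K(S(\xi_{K\cup\Gamma\cup\gamma}),w)\big].
\]
The average of this over $\gamma$ is $\E_K[g_K(v,w)]$, where $v$ is the first common vertex of the branches from $y$ and $w$. The value is taken to be zero if the branches do not meet before reaching the roots.

Now generate the branch from $w$ first. For the walk from $y$, the process $g_K(S(n),w)$ is a bounded martingale until it hits that branch or a root. Hence the expected decrease is exactly $g_K(y,w)$.

On $\partial V(5\rho)$ we have $g_K(\cdot,w)\le C$ and $h_K\ge c$. By the maximum principle, $g_K(y,w)\le Ch_K(y)$ for $y\in\partial K$. Therefore, if $K^*$ is the final set, including the last branch in case of failure,
\begin{equation}\label{e:drop}
 \E\big[g_{K_0}(w,w)-g_{K^*}(w,w)\big]\le C\,\E\sum_{\text{steps}}h_K(y).
\end{equation}

On failure, $K^*$ connects $V(2\rho)$ to $V(4\rho)^c$. With probability at least $c$, a walk from $w$ closes a circuit around $V(3\rho)$ inside $V(4\rho)$ before leaving $B=V(7\rho)\setminus V(3\rho)$. In that case it first hits $K^*$ in $B$. On $B$ we have $g_{K_0}(\cdot,w)\ge g_{V(2\rho)}(\cdot,w)\ge c$. So on failure,
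\[
 g_{K_0}(w,w)-g_{K^*}(w,w)=\E_w\big[g_{K_0}(S(\xi_{K^*\cup\Gamma}),w)\big]\ge c .
\]
The lemma follows from \eqref{e:cost} and \eqref{e:drop}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:slow}}\label{ssec:dual}

The events involved depend on finitely many arrows, so it is enough to prove the bound under $\mu_L$ for large $L$. Label each unit square by its lower left corner. Near the origin, this identifies the planar dual of $G_L$ with $\Z^2$.

Let $K_0$ be the set of squares with a corner in $W$. It is admissible and contained in $V(2\rho)$. It is connected by dual edges that cross edges incident with $W$. The dual of $G_L\setminus W$ is obtained by identifying $K_0$ to one vertex. Hence, given $\cA$, the dual of the tree on $G_L\setminus W$ is a uniform spanning forest rooted at $K_0$. Define $K_1,K_2,\dots$ from it as in Section \ref{ssec:layers}. By Lemma \ref{lem:layers}, it suffices to show that
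\begin{equation}\label{e:dual}
 K_m\subset V(4\rho)\quad\Longrightarrow\quad\Phi^m(W)\subset V(4\rho).
\end{equation}

Assume $K_m\subset V(4\rho)$. For $j\le m$, call a primal edge \textbf{$j$-blocked} if both squares containing it belong to $K_j$. Let $I_j$ be the set of vertices that cannot be joined to $s$ without using a $j$-blocked edge. Then $W\subset I_0\subset I_1\subset\dots\subset I_m$. Every blocked edge has an endpoint in $V(4\rho)$, so $I_m\subset V(4\rho)$. We check two further properties.

\emph{We have $\overline{I_j}\subset I_{j+1}$.} If $y\in\partial I_j$, some edge at $y$ is $j$-blocked. Thus two adjacent squares at $y$ lie in $K_j$, and all four lie in $\overline{K_j}\subset K_{j+1}$. So every edge at $y$ is $(j+1)$-blocked.

\emph{We have $\past(I_j)=I_j$.} Let $v\notin I_j$. On $\cA$, the path $\gamma_v$ avoids $W$. Suppose that it uses a $j$-blocked edge $e$. Take the dual edge of $e$, the dual branches from its two ends, and a path in $K_0$ joining their roots and crossing only edges incident with $W$. Their union contains a dual cycle that crosses $e$, and crosses no other edge of the tree on $G_L\setminus W$. Hence $\gamma_v$ crosses this cycle exactly once, so the cycle separates $v$ from $s$. But the cycle lies in $K_j$, contradicting $v\notin I_j$. Therefore $\gamma_v$ uses no $j$-blocked edge, and never meets $I_j$.

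By induction, $\Phi^j(W)\subset I_j$ for $j\le m$. This proves \eqref{e:dual}. \qed

\section{Toppling probability, radius and size bounds}\label{sec:proofs}

\subsection{The upper bound}

\begin{proof}[Proof of \eqref{e:moment}]
Fix $\alpha<\alpha'<3/4$. Define
\[
 W_0=\past(V(1)),\qquad \rho_n=\rad(W_n),\qquad W_{n+1}=\past(V(5\rho_n)),
\]
and put $X_n=\rho_{n+1}/\rho_n$. Note that $\rho_n\ge5^n$. Let $\cF_n$ be generated by $W_n$ and the arrows of its vertices. These data determine $W_0,\dots,W_{n-1}$, and conditioning on them is conditioning on an atom. By Proposition \ref{prop:jump} with $\alpha'<\beta<3/4$, there is $C_1\ge1$ such that
\begin{equation}\label{e:X}
 \E\rho_0^{\alpha'}\le C_1,\qquad \E[X_n^{\alpha'}\mid\cF_n]\le C_1 .
\end{equation}

Let $m_n=\lfloor\delta n/\log(n+2)\rfloor$, where $\delta>0$ is small. This sequence is non-decreasing. Call stage $n$ \textbf{slow} if $\Phi^{m_n}(W_n)\subset V(4\rho_n)$, and \textbf{fast} otherwise. To decide this, we apply $\Phi$ until the set first leaves $V(4\rho_n)$ or $m_n$ steps have been made. Only pasts of subsets of $V(5\rho_n)$ are needed, so the event belongs to $\cF_{n+1}$.

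Stage $n$ is always slow if $m_n=0$. Otherwise $\rho_n\ge5^n\ge16$, and Proposition \ref{prop:slow} shows that it is fast with conditional probability at most $C\delta$. By H\"older's inequality and \eqref{e:X}, we can fix $\delta$ so that
\[
 \E\big[X_n^\alpha\mathbf 1_{\{\text{stage $n$ is fast}\}}\mid\cF_n\big]\le\tfrac12 .
\]
Let $J_n$ be the number of slow stages among $0,\dots,n-1$. Since $\E[X_n^\alpha\mid\cF_n]\le C_1$, the process
\[
 \rho_n^\alpha\,(2C_1)^{-J_n},\qquad n\ge0,
\]
is a non-negative supermartingale. As $\rho_n\to\infty$, it follows that $J_n\to\infty$ a.s.

Choose an integer $1\le J\le C\sqrt{k\log(k+1)}$ with $m_0+\dots+m_{J-1}\ge k$, and let $\tau=\min\{n:J_n=J\}$. Optional stopping gives
\begin{equation}\label{e:stop}
 \E\rho_\tau^\alpha\le C_1(2C_1)^J\le e^{C\sqrt{k\log(k+1)}}.
\end{equation}
We have $U_1\subset W_0$. If $U_j\subset W_n$, then $U_j\subset W_{n+1}$ in all cases, and $U_{j+m_n}\subset W_{n+1}$ if stage $n$ is slow. The $J$ slow stages before time $\tau$ have $\sum m_n\ge k$, because $m_n$ is non-decreasing. Hence $U_k\subset W_\tau$. Now \eqref{e:moment} follows from \eqref{e:stop} and Proposition \ref{prop:dom}.
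\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
For $k\ge1$ and $\|z\|\ge k+2$, we have $\nu(z\in\wave^{(k)})\ge c_k\|z\|^{-3/4}$.
\end{prop}

\begin{proof}
We modify a tree near the origin so that a large wave is followed by exactly $k-1$ small ones. Let $Q=V(k-1)$, and consider the cycles $H=\{v:\|v\|=k\}$ and $H'=\{v:\|v\|=k+1\}$.

Let $T$ be a spanning tree of $G_L$ with $z\in\past(o)$. Let $a$ and $b$ be the first and last vertices of $\gamma_z$ in $V(k+1)$. They are distinct and lie on $H'$. Put $b'=b$, unless $b$ is a corner of $H'$; in that case let $b'\neq a$ be a neighbour of $b$ on $H'$. At least four vertices of $H$ are adjacent to a corner of $Q$ (to $o$, if $k=1$). Choose one of them, $x$, whose neighbour $x'$ on $H'$ is not in $\{b,b'\}$.

Keep the edges of $T$ with no endpoint in $V(k+1)$, the edge of $\gamma_z$ entering $a$, and the edge of $\gamma_z$ leaving $b$. Add the following edges:
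\begin{itemize}
\item the path from $a$ to $x'$ in $H'\setminus\{b,b'\}$, the edge $x'x$, the edge from $x$ to $Q$, and a spanning tree of $Q$;
\item the edge $bb'$ if $b\ne b'$, the edge from $b'$ to $H$, and the path $H\setminus\{x\}$.
\end{itemize}
The result is a forest that joins $z$ to $o$, joins $H\setminus\{x\}$ to $s$, and does not join $o$ to $s$. Extend it to a spanning forest rooted at $\{o,s\}$, using only edges with an endpoint in $V(k+1)$. This map is at most $C_k$-to-one. The component $\wave$ of $o$ satisfies
\[
 Q\cup\{z\}\subset\wave,\qquad \wave\cap H=\{x\}.
\]

Take the corresponding intermediate configuration, and raise all heights in $Q\setminus\{o\}$ to three. This is again at most $C_k$-to-one. The result is an intermediate configuration, and its wave is still $\wave$, since all of $Q$ already toppled.

After this wave, the vertices of $Q$ at distance $k-1$ from $o$ have at most two grains, and the rest of $Q$ is unchanged. So the later waves are exactly $V(k-2),V(k-3),\dots,V(0)$, and there are none if $k=1$. Thus $\wave$ is the $k$-th last wave of its avalanche. An avalanche has only one such wave, so by Section \ref{ssec:sand},
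\[
 \nu_L(z\in\wave^{(k)})\ge c_k\,\mu_L(z\in\past(o)).
\]
Apply (E3) and let $L\to\infty$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:exp}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have proved \eqref{e:moment}. The upper bound in \eqref{e:topple} follows by Markov's inequality. The lower bound is Proposition \ref{prop:lower} for the last wave, since $\wave^{(1)}\subset\av_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Under the assumption on $k$, the right-hand side of \eqref{e:moment} is $r^{o(1)}$. Also $|\av_k|\le(2R^{(k)}+1)^2$. Letting $\alpha\uparrow3/4$ gives all the upper bounds in (i) and (ii).

The lower bounds in (i) follow from those in (ii) with $k=1$. For fixed $k$, Proposition \ref{prop:lower} gives the bounds on the toppling probability and the radius. For the size, let $\eps>0$ and $n=\lceil r^{1/2+\eps}\rceil$. Summing Proposition \ref{prop:lower} over $n<\|z\|\le2n$, we obtain
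\[
 c_kn^{5/4}\le r\,\nu(R^{(k)}>n)+Cn^2\,\nu(|\wave^{(k)}|\ge r).
\]
By \eqref{e:moment} with $\alpha$ close enough to $3/4$, the first term on the right is $o(n^{5/4})$. Hence $\nu(|\wave^{(k)}|\ge r)\ge c_kn^{-3/4}$ for large $r$. As $\eps$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
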